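\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\RRe}{\mathop{\mathrm{Re}}\nolimits}
\newcommand{\Tr}{\mathop{\mathrm{Tr}}\nolimits}
\newcommand{\Ind}{\mathop{\mathrm{Ind}}\nolimits}
\newcommand{\eps}{\varepsilon}
\newcommand{\bc}{{\mathbb C}}
\begin{document}

\title{Exact transitivity of normal states on proper\\
subalgebras of type III$_1$ factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a factor of type III$_1$ with separable predual, and let $N$ be
any von Neumann subalgebra other than $M$ itself. We prove that for all
faithful normal states $\varphi$ on $M$ and $\omega$ on $N$ there is a unitary
$u\in M$ with $\varphi(u^*xu)=\omega(x)$ for every $x\in N$. Thus the
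Connes--St\o rmer transitivity theorem, which is only approximate on $M$,
is exact on every proper subalgebra, even on a subfactor of index $2$.
This property characterizes the factors of type III$_1$. We also show that
every faithful normal state on $M$ is the average of two unitary conjugates
of any other, and we determine when two commuting algebras, one of them a
type III$_1$ factor, admit vector states with arbitrary faithful normal
marginals.
\end{abstract}

\section{Introduction}

Let $M$ be a factor of type III$_1$ with separable predual. By the theorem of
Connes and St\o rmer \cite{CS}, the unitary orbit of each normal state is norm
dense in the normal state space. No orbit contains all the faithful normal
states, because conjugate states have the same modular eigenvalues. One is led
to ask on how large a part of $M$ two states can be made to agree exactly.
We show that this can be done on every von Neumann subalgebra $N\ne M$.
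That is, if $\varphi$ and $\omega$ are faithful normal states, then some unitary
$u\in M$ satisfies $u\varphi u^*|_N=\omega|_N$, where
$u\varphi u^*=\varphi(u^*\,\cdot\,u)$. Nothing is assumed about the type of $N$,
its index, or the existence of a conditional expectation.
(See Theorem \ref{main}.)

The heart of the matter is the case of finite index, treated in Section
\ref{finite}. It includes the statement that the two diagonal blocks of a
state can be prescribed within its unitary orbit, and the same argument gives
$\omega=\frac12(u\varphi u^*+v\varphi v^*)$ for suitable unitaries $u,v$.
Irreducible subfactors of infinite index are treated in Section
\ref{infinite} by a different method. In Section \ref{other} we see that the
theorem fails for every other type of factor.

The closest earlier result is due to Kawahigashi, Ogata and St\o rmer
\cite{KOS}. They obtain exact equality on a finite dimensional subalgebra of
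any type III factor, for finitely many states at once, from a Lyapunov
theorem. Ando and Haagerup \cite{AH} obtain exact conjugacy on the whole
algebra after passing to an ultrapower, whose predual is not separable.
Marrakchi and Vaes \cite{MV} combine \cite{CS} with a Baire category argument
to produce states with trivial centralizer.

For operators in II$_1$ factors, exact results with a prescribed conditional
expectation are given by Ravichandran \cite{R} for maximal abelian
subalgebras, and by Bisch and C\'aceres \cite{BC} for subfactors of uniformly
infinite index.

The conclusions of \cite{KOS} and \cite{BC} are both false for subfactors of
finite index, by the Pimsner--Popa inequality \cite{PP} (see Remark
\ref{several}). Our theorem says that for one faithful state on a type
III$_1$ factor, finite index is no obstruction.

\section{Factors of type III$_1$}\label{three}

All von Neumann algebras have separable predual, and subalgebras contain the
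unit. The main result is the following.

\begin{thm}\label{main}
Let $M$ be a factor of type III$_1$ and $N\ne M$ a von Neumann subalgebra.
For any faithful normal states $\varphi$ on $M$ and $\omega$ on $N$, there is
a unitary $u\in M$ such that
\[
u\varphi u^*|_N=\omega .
\]
\end{thm}

For instance, by \cite{MV}, every faithful normal state on $N$ extends to a
faithful normal state on $M$ with trivial centralizer. We shall also deduce
the following characterization of the failure of Haag duality. It concerns
the existence of purifications, where \cite{LSW} concerns their uniqueness.

\begin{cor}\label{marg}
Let $A$ be a type III$_1$ factor on a separable Hilbert space and
$B\subset A'$ a von Neumann algebra. Then $B\ne A'$ if and only if any two
faithful normal states, one on $A$ and one on $B$, are restrictions of a
common vector state.
\end{cor}

Here is an outline of the proof in the case of finite index. We regard states
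as densities. Suppose that $\log(\varphi|_N)$ exceeds $\log\omega$ by a small
positive operator $k$, except on a projection of small mass. Since $N\neq M$,
there is a modular eigenoperator which is orthogonal to $N$ and whose range
has small mass. Rotating $\varphi$ in this direction removes, at second order,
a prescribed part of $k$ and deposits it on that range. The first order errors
are cancelled explicitly, except for a resonant one, which a good choice of the
eigenvalue makes small. What has been deposited is then absorbed by a local
form of the Connes--St\o rmer theorem, using a unitary which is strongly close
to $1$. This halves $k$, and we repeat. The use of second order effects of
rapid oscillations is modelled on Nash's iteration \cite{N}.

We identify normal functionals with their densities in Haagerup's $L^1(M)$
\cite{H}, and refer to \cite{T} for modular theory. The letter $C$ denotes
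constants which may change from line to line, and $O(r)$ is a number or
operator of norm at most $Cr$. For a faithful $\rho\in M_*^+$ put
\[
\alpha_z(x)=\rho^zx\rho^{-z},\quad \sigma_\tau=\alpha_{i\tau},\quad
D=\log\Delta_\rho,\quad
\|x\|_{(r)}=\sup_{|\RRe z|\le r}\|\alpha_z(x)\|,
\]
where $\alpha_z(x)$ is defined by analytic continuation. If
$g(s)=\int\hat g(\tau)e^{is\tau}d\tau$, we write
$g(D)x=\int\hat g(\tau)\sigma_\tau(x)\,d\tau$. The \emph{frequencies} of $x$
are the points of the spectral support of $x\rho^{1/2}$ for $D$. They add
under products. If they form a compact subset of $(-\infty,b]$, then the
Phragm\'en--Lindel\"of theorem gives
\begin{equation}\label{PL}
\|\alpha_s(x)\|\le e^{bs}\|x\|,\qquad s\ge0 .
\end{equation}
For $h\in M_{\rm sa}$, let $\rho[h]=\exp(\log\rho+h)$ be Araki's perturbed
functional \cite{A}. If $\rho$ is a state, $\|h\|\le1$ and $p$ is a central
projection, then
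\begin{equation}\label{pert}
\|\rho[h]^{1/2}-\rho^{1/2}\|=O(\|h\|),\qquad
\rho[h](p)=\rho(p)+\rho(hp)+O(\|h\|^2).
\end{equation}
Let $d_n(\psi,\rho)\in[0,\infty]$ be the least $a$ with
$(e^{-a}\rho)^{2n}\le\psi^{2n}\le(e^a\rho)^{2n}$. This is a metric, lower
semicontinuous for the norm topology, and it increases with $n$. We write
$d=d_{10}$.

\begin{lem}\label{elem}
\begin{enumerate}
\item[(1)] Let $d_n(\psi,\rho)\le a$. Then $\psi=\rho[h]$ with $\|h\|\le a$,
and $\psi=\rho^{1/2}y\rho^{1/2}$ with $e^{-a}\le y\le e^a$ and
$\|y\|_{(n-1/2)}\le e^{2na}$. The norms $\|\cdot\|_{(n)}$ for $\psi$ and $\rho$
differ by a factor of at most $e^{2na}$.
\item[(2)] For a unitary $u$, we have $d_n(u\rho u^*,\rho)\le\log\|u\|_{(n)}$.
\item[(3)] Let $\psi=\rho^{1/2}(1+\theta)\rho^{1/2}$ with $\theta=\theta^*$. If
$\|\theta\|_{(19/2)}\le1/2$, then $d(\psi,\rho)\le C\|\theta\|_{(19/2)}$.
\item[(4)] For such $\psi$, if only $\|\theta\|\le1/2$, then
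$\psi=\rho[\Lambda\theta+O(\|\theta\|^2)]$, where
$\Lambda=(D/2)/\sinh(D/2)$ is a contraction on $M$.
\end{enumerate}
\end{lem}

\begin{proof}
Operator monotonicity of powers and of the logarithm gives the bounds on
$y$ and $h$ in (1), as well as $\|\psi^z\rho^{-z}\|\le e^{na}$ for
$|\RRe z|\le n$. The rest of (1) follows, since
$\alpha_z(y)=(\rho^{z-1/2}\psi^{1/2-z})(\psi^{z+1/2}\rho^{-z-1/2})$.
For (2), use $u\rho^{2n}u^*=\rho^n\alpha_{-n}(u)\alpha_{-n}(u)^*\rho^n$.
For (3), put $y=1+\theta$ and use
$\psi^{10}=\alpha_{1/2}(y)\alpha_{3/2}(y)\cdots\alpha_{19/2}(y)\rho^{10}$.

For (4), put $b_r=\rho^{1/2}(\rho+r)^{-1}$, so that $\int_0^\infty b_r^2dr=1$.
The resolvent identity gives
\[
(\rho+r)^{-1}-(\psi+r)^{-1}=b_r\theta b_r-e_r,\qquad
0\le e_r\le2\|\theta\|^2b_r^2 .
\]
Integrating over $r>0$, we obtain $\log\psi-\log\rho$ on the left, and
$\int_0^\infty b_r\theta b_r\,dr=\Lambda\theta$.
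\end{proof}

We need a second, much weaker, measure of distance:
\[
\gamma_T(\nu,\chi)=\|\nu^{1/2}-\chi^{1/2}\|
+\sup_{|\tau|\le T}\|(\nu^{i\tau}\chi^{-i\tau}-1)\chi^{1/2}\| .
\]
The last norm equals $\|\Delta_{\nu,\chi}^{i\tau}\chi^{1/2}-\chi^{1/2}\|$, so
it is subadditive in $\tau$. The chain rule for cocycles gives
\begin{equation}\label{tri}
\gamma_T(\nu_1,\nu_3)\le\gamma_T(\nu_1,\nu_2)+3\gamma_T(\nu_2,\nu_3).
\end{equation}
We shall also use the following criterion. Let $v_j$ be unitaries, $\nu_0$
a faithful normal state and $\nu_{j+1}=v_j\nu_jv_j^*$. If
\begin{equation}\label{conv}
\sum_j\bigl(\|(v_j-1)\nu_j^{1/2}\|+\|(v_j-1)\xi\|\bigr)<\infty
\end{equation}
for some separating vector $\xi$, then $u_j=v_j\cdots v_0$ converges
$*$-strongly to a unitary. Indeed, $u_j\nu_0^{1/2}$ and $u_j^*\xi$ are Cauchy
sequences.

The next lemma is our local form of the Connes--St\o rmer theorem. Uniform
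approximation of weights of infinite multiplicity goes back to \cite{CT}, and
the averaging over a cut in the proof is Connes' device from \cite{C}.

\begin{lem}\label{local}
Let $\nu,\chi$ be faithful normal states on a von Neumann algebra, with $\nu$
in the norm closure of the unitary orbit of $\chi$. Let $T\ge1$, $0<\eta\le4$
and $\gamma_T(\nu,\chi)\le\eta$. Then there is a unitary $u$ with
\[
\|(u-1)\chi^{1/2}\|\le C\eta^{1/2},\qquad d_{11}(u\nu u^*,\chi)\le C/T,
\]
where $C$ is universal.
\end{lem}

Note that $\eta=4$ is always allowed. Hence, on a finite direct sum of type
III$_1$ factors, two faithful normal states which agree on the center have
conjugates arbitrarily close for $d_{11}$.

\begin{proof}
Put $\xi=\chi^{1/2}$, use the modular group of $\chi$, and let $G$ be the
centered Gaussian density of variance $T^2$. Choose a unitary $W$ with
$\nu'=W^*\chi W$ close to $\nu$. We have
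\[
\|\sigma_\tau(W)\xi-\xi W\|=\|\nu'^{\,i\tau}\chi^{-i\tau}\xi-\nu'^{\,1/2}\|.
\]
With $\nu$ in place of $\nu'$, the right side is at most $(1+|\tau|/T)\eta$.
Cocycles depend strongly continuously on the states, uniformly for bounded
$\tau$. So we can choose $W$ with
\[
\int G(\tau)\|\sigma_\tau(W)\xi-\xi W\|\,d\tau\le C\eta,\qquad
\gamma_{2T}(\nu,\nu')\le\eta/4 .
\]
Let $\arg_\vartheta$ be the argument with values in
$[\vartheta,\vartheta+2\pi)$. For $a,b$ on the unit circle,
$\int_0^{2\pi}|\arg_\vartheta a-\arg_\vartheta b|^2d\vartheta\le C|a-b|$.
Apply this to the commuting unitaries given by left multiplication by
$\sigma_\tau(W)$ and right multiplication by $W$. We find $\vartheta$ such that
$h=\arg_\vartheta W$ satisfies
$\int G(\tau)\|\sigma_\tau(h)\xi-\xi h\|^2d\tau\le C\eta$.
Put $h'=\int G(\tau)\sigma_\tau(h)\,d\tau$ and $W'=e^{ih'}$. Then
\[
\|W'\xi-\xi W\|\le\|h'\xi-\xi h\|\le C\eta^{1/2}.
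\]
Also $\|W\xi-\xi W\|\le2\eta$, and $\|\alpha_s(h')-h'\|\le C/T$ for real
$|s|\le11$, whence $\|W'\|_{(11)}\le e^{C/T}$. Therefore $v=W'^*W$ and
$\chi_1=W'^*\chi W'=v\nu'v^*$ satisfy
\[
\|(v-1)\xi\|\le C\eta^{1/2},\quad d_{11}(\chi_1,\chi)\le C/T,\quad
\gamma_{2T}(v\nu v^*,\chi_1)\le\eta/4 .
\]
Repeat this with $(v\nu v^*,\chi_1,2T,\eta/4)$, and so on. The resulting states
$\chi_j$ satisfy $d_{11}(\chi_j,\chi)\le C/T$, so $\chi\le C\chi_j$. Hence the
sum in \eqref{conv} is at most $C\eta^{1/2}$. The limit $u$ of the products
satisfies $u\nu u^*=\lim\chi_j$.
\end{proof}

\section{Subalgebras of finite index}\label{finite}

\begin{thm}\label{fin}
Let $N\subset M$ be one of the following inclusions.
\begin{description}
\item[(a)] $N\ne M$ are type III$_1$ factors with a conditional expectation
$E:M\to N$ of finite index.
\item[(b)] $N$ is a type III$_1$ factor, embedded diagonally in $M=N\oplus N$.
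\item[(c)] $M=M_2(\bc)\otimes P$ with $P$ a type III$_1$ factor, and $N$ is the
algebra of diagonal matrices.
\end{description}
Then for any faithful normal states $\varphi$ on $M$ and $\omega$ on $N$, there
is a unitary $u\in M$ with $u\varphi u^*|_N=\omega$.
\end{thm}

Case (b) can be restated as the solution of Horn's problem for faithful
densities.

\begin{cor}
Let $\varphi_1,\varphi_2,\omega$ be faithful normal positive functionals on a
type III$_1$ factor. There are unitaries $u_1,u_2$ with
$\omega=u_1\varphi_1u_1^*+u_2\varphi_2u_2^*$ if and only if
$\omega(1)=\varphi_1(1)+\varphi_2(1)$.
\end{cor}

In case (b) let $E(x_1,x_2)=\varphi(1,0)x_1+\varphi(0,1)x_2$. In case (c) let
$E$ be the diagonal part, and put $p=e_{11}$ and $w=2p-1$. In that case we only
consider states whose value at $p$ is near $\omega(p)$. A functional $\rho$ on
$N$ is identified with $\rho\circ E$, so that
$(\rho^{1/2}y\rho^{1/2})|_N=\rho^{1/2}E(y)\rho^{1/2}$. Constants in this section
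depend only on $E$ and, in case (c), on $\omega(p)$.

\begin{lem}\label{eigen}
Let $\nu$ be a faithful normal state on $N$ and $F$ a finite set of
sufficiently small positive numbers. There are states $\rho$ on $N$, with
$d(\rho,\nu)$ arbitrarily small, such that for each $\lambda\in F$ there are
$V\in M$ and a projection $f$ in the centralizer $N_\rho$ with
\[
\alpha_z(V)=\lambda^zV,\quad fV=V,\quad E(V)=0,\quad E(V^*V)=1,\quad\|V\|\le C,
\]
and $\lambda/C\le\rho(fq)\le C\lambda$ for each minimal central projection $q$
of $N$. In case (c), moreover, $pV=V(1-p)$.
\end{lem}

\begin{proof}
By Lemma \ref{local}, it suffices to find one faithful $\rho$ with such
operators which agrees with $\nu$ on the center. The shift on $\ell^2$ is an
isometry $v$ with $\alpha_z(v)=\lambda^zv$ for the density
$\mathrm{diag}((1-\lambda)\lambda^n)_{n\ge0}$. Taking tensor products, we see
that any type III factor has a faithful normal state $\phi$ with such
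isometries $v_\lambda$ for finitely many prescribed $\lambda\in(0,1)$.

In case (a), the downward basic construction \cite{K} gives a type III
subfactor $N_1\subset N$, an expectation $E_1:N\to N_1$ and a Jones projection
$e\in N_1'\cap M$ with $E(e)=\delta=(\Ind E)^{-1}<1$. Take $\phi$ on $N_1$ and
$\rho=\phi\circ E_1$. Then $e\in M_\rho$. Put
$m=(e-\delta)/\sqrt{\delta(1-\delta)}$, $V=v_\lambda m$ and
$f=v_\lambda v_\lambda^*$. In case (b), take $\rho=\phi$ and use the same
formulas with a central $m=m^*$ such that $E(m)=0$ and $E(m^2)=1$. In case (c),
put $\pi_1=\nu(p)$, $\pi_2=1-\pi_1$ and
\[
\rho=\mathrm{diag}(\pi_1,\pi_2)\otimes\phi,\quad
V=e_{21}\otimes v_{\lambda\pi_1/\pi_2}+e_{12}\otimes v_{\lambda\pi_2/\pi_1},
\quad f=VV^*.\qedhere
\]
\end{proof}

We fix a small number $\kappa>0$. The parameter $\beta>0$ will be sufficiently
small in terms of $\kappa$, and the constants $C$ depend on neither. Put
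\[
t=\beta^{1/23},\qquad T=(\kappa\beta)^{-1}.
\]
Suppose we are given a faithful normal state $\rho$ on $N$ and a projection
$f\in N_\rho$ with $\rho(f)=O(t)$. For $x\in M$ let
\[
|x|_0=\|1_{[-t^6,t^6]}(D)\,x\rho^{1/2}\|.
\]
This seminorm satisfies
\begin{equation}\label{semi}
\begin{gathered}
|E(x)|_0\le|x|_0\le\|x\|,\qquad |x^*|_0\le2|x|_0,\qquad
|x|_0\le2\|\alpha_1(x)\|,\\
|xf|_0+|fx|_0\le Ct^{1/2}\|x\|.
\end{gathered}
\end{equation}
We call $a\in N$ \emph{negligible} if $a=b+c$, where $b,c\in N_{\rm sa}$ are
$O(\beta t^{-5/2})$, $c\in fNf$, and $|b|_0=O(\beta t^{1/2})$. Such an operator
can be much larger than $\beta$, but $\gamma_T$ hardly sees it.

\begin{lem}\label{negl}
If $k\in N_{\rm sa}$ is $O(\beta)$ and $a,a'$ are negligible, then
\[
\gamma_{2T}(\rho[k+a],\rho[k+a'])\le C\kappa^{-1}t^{1/2}.
\]
\end{lem}

\begin{proof}
Put $r=\beta t^{-5/2}$ and $\tau_0=t^{-9}$. First let $h_1,h_2\in N_{\rm sa}$ be
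$O(r)$, with $|h_1-h_2|_0=O(\beta t^{1/2})$. For $|\tau|\le\tau_0$ the Dyson
series gives
\[
\rho[h_1]^{i\tau}\rho[h_2]^{-i\tau}-1
=i\int_0^\tau\sigma_s(h_1-h_2)\,ds+O(r^2\tau_0^2).
\]
Apply this, with $\tau=\tau_0$, to $\rho[h_2]^{1/2}=\rho^{1/2}+O(r)$. By the
spectral theorem for $D$, the result has norm at most
$C(\tau_0\beta t^{1/2}+t^{-6}r+r^2\tau_0^2)\le C\tau_0\beta t^{1/2}$.
Subadditivity in $\tau$ then gives
\[
\gamma_{2T}(\rho[h_1],\rho[h_2])\le CT\beta t^{1/2}+Cr\tau_0
\le C\kappa^{-1}t^{1/2}.
\]
Now write $a=b+c$, $a'=b'+c'$ and $k_0=(1-f)k(1-f)$. By \eqref{semi}, the
estimate just proved applies to the pairs $(k+a,k_0+c)$ and $(k_0+c',k+a')$.
The functionals $\rho[k_0+c]$ and $\rho[k_0+c']$ commute with $f$ and agree
under $1-f$, so $\gamma_{2T}$ is $O(t^{1/2})$ for this pair. We conclude by
\eqref{tri}.
\end{proof}

The following is the main step.

\begin{lem}\label{push}
Let $\psi$ be a faithful normal state on $M$ and $\nu=\psi|_N$, with
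$d(\psi,\nu)\le\kappa/2$. Let $k\in N_{\rm sa}$ satisfy
$\|k-\beta\|\le\kappa^{1/2}\beta$. Then there are $\rho$ and $f$ as in Lemma
\ref{eigen}, with $d(\rho,\nu)\le t\beta$ and $t/3\le\lambda\le t$, and
$S=-S^*\in M$ with $\|S\|_{(10)}\le t$, such that $\nu'=e^S\psi e^{-S}|_N$
has the form
\[
\nu'=\rho[-k+k'+a],\qquad k'=\beta/2+O(\kappa^{4/5}\beta),\qquad
a\text{ negligible}.
\]
In case (c) we also have
\begin{equation}\label{mass}
\nu'(p)-\nu(p)=-\nu((k-\beta/2)w)+O(\kappa^{4/5}\beta).
\end{equation}
\end{lem}

\begin{proof}
\emph{Choice of the eigenvalue.}
Let $F\subset[t/3,t]$ consist of at least $t^{-6}/7$ numbers whose logarithms
are $7t^6$ apart. Take $\rho$ from Lemma \ref{eigen} with
$d(\rho,\nu)\le t\beta$, and write $\psi=\rho^{1/2}y\rho^{1/2}$. By Lemma
\ref{elem} and the three lines theorem,
\[
E(y)=1+O(t\beta),\qquad\|y\|_{(19/2)}\le C,\qquad
\|y-1\|_{(1)}\le C\kappa^{17/19}.
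\]
A smooth partition of unity by integer translates gives
$y-1=\sum_{n\in\mathbb Z}y^{(n)}$, where $y^{(n)}=(y^{(-n)})^*$ has frequencies
in $[n-1,n+1]$ and $\|\alpha_s(y^{(n)})\|\le Ce^{sn-19|n|/2}$ for
$|s|\le19/2$. Let $y_1$ be the sum over $|n|\le\log(1/t)-3$ and $y_2$ the rest.
Then
\[
\|y_1\|_{(1)}\le C\kappa^{4/5},\qquad\|y_1\|_{(19/2)}\le C\log(1/t),\qquad
\|y_2\|\le Ct^{19/2}.
\]
The sets $J_\lambda=\{\pm\log\lambda\}+[-3t^6,3t^6]$, $\lambda\in F$, are
disjoint. So we can fix $\lambda\in F$ with
\begin{equation}\label{pigeon}
\|1_{J_\lambda}(D)\,y_2\rho^{1/2}\|\le Ct^3\|y_2\|.
\end{equation}
Let $V$ and $f$ belong to this $\lambda$. Define $\eps>0$ by
$\lambda\eps^2=\beta/2$. Thus $\eps$ is comparable to $t^{11}$.

\emph{Definition of $S$.}
Let $g$ be a real even smooth function, equal to $1$ on $[-1,1]$ and supported
in $[-2,2]$. Put
\[
X=1+g(t^{-6}D)(k/\beta-1),\qquad H=\eps VX,\qquad
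q=E(Hy_1-y_1\alpha_1(H)).
\]
The frequencies of $H$ are within $2t^6$ of $\log\lambda$. Hence those of $q$
form a compact subset of $(-\infty,-1]$. By \eqref{PL} we can define
\[
A=H-\sum_{n\ge0}\alpha_n(q),\qquad B=\alpha_1(A)^*,\qquad
S=\alpha_{1/2}(A)-\alpha_{1/2}(A)^*,
\]
and for $|s|\le19/2$ we have
\begin{equation}\label{AH}
\|\alpha_s(H)\|\le Ct^s\eps,\qquad
\|\alpha_s(A-H)\|\le Ct^s\eps\|y_1\|_{(|s|)}.
\end{equation}
All frequencies of $A$ are negative, so
\[
\|S\|_{(10)}\le2\|\alpha_{-19/2}(A)\|\le Ct^{3/2}\log(1/t)\le t.
\]
Put $A_0=H-E(Hy_1)$. Then
\begin{equation}\label{A0}
fA_0=A_0,\quad A_0=H+O(\kappa^{4/5}\eps),\quad A=A_0+O(t\eps),\quad
B=O(t\eps).
\end{equation}

\emph{Expansion.}
Let $R=\alpha_{-1/2}(S)=A-B$. Then $\nu'=\rho^{1/2}(1+\theta)\rho^{1/2}$ with
$1+\theta=E(e^Rye^{R^*})$. Since $\eps^3=O(t\beta)$,
\[
\theta=2\RRe E(Ry)+E(RyR^*)+\RRe E(R^2y)+O(t\beta).
\]
We have $\RRe(Ry)=\RRe(Ay-y\alpha_1(A))$. The operator $H'=A-H$ lies in $N$ and
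satisfies $H'-\alpha_1(H')=-q$, while $E(H)=0$. Hence the first order term is
\[
2\RRe E(Ry)=2\RRe E(Hy_2-y_2\alpha_1(H))+O(t\beta).
\]
Its norm is $O(\eps t^{19/2})=O(\beta t^{-5/2})$. Only the spectral part of
$y_2\rho^{1/2}$ in $J_\lambda$ contributes to $|Hy_2|_0$ and
$|\alpha_1(H)^*y_2|_0$. By \eqref{pigeon} both are $O(\beta t^{1/2})$, and by
\eqref{semi} so is the seminorm of the first order term.

We go through the second order terms, using \eqref{A0} and
$t\eps^2=O(\beta)$. The terms $ByB^*$ and $B^2y$ are $O(t\beta)$. Each of
\[
AyA^*-A_0yA_0^*,\qquad AyB^*,\qquad ByA^*,\qquad ABy
\]
has the form $fO(\beta)+O(\beta)f+O(t\beta)$. The term $A^2y$ is
$O(\beta/t)$, and $\alpha_1(A^2y)=O(t\beta)$. By \eqref{semi}, all these have
seminorm $O(\beta t^{1/2})$. There remain
\[
c=E(A_0yA_0^*)\in fNf,
\]
which is $O(\beta/t)$, and $-\RRe E(BAy)$. By \eqref{AH} and
$\alpha_1(X)=X+O(t^6)$,
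\[
E(BAy)=E(\alpha_1(H)^*H)+O(\kappa^{4/5}\beta)
=\tfrac{\beta}{2}X^2+O(\kappa^{4/5}\beta).
\]
Since $X-1=O(\kappa^{1/2})$, we have
\begin{equation}\label{X2}
\tfrac\beta2X^2=k-\tfrac\beta2+(g(t^{-6}D)-1)(k-\beta)+O(\kappa\beta),
\end{equation}
and the third term on the right has seminorm $0$. Altogether
\[
\theta=-k+k'+b+c,\qquad k'=\beta/2+O(\kappa^{4/5}\beta),
\]
with $b,c$ as in the definition of negligibility. The map $\Lambda$ preserves
negligible operators, $\Lambda x-x$ is negligible for self-adjoint
$x=O(\beta)$ in $N$, and $\|\theta\|^2=O(t\beta)$. So Lemma \ref{elem} (4) gives
the required form of $\nu'$.

In case (c), we have $\nu'(p)-\nu(p)=\rho(\theta p)+O(t\beta)$ and
$|\rho(bp)|\le|b|_0$. The operator $A_0yA_0^*-HH^*$ lies in $fMf$ and is
$O(\kappa^{4/5}\eps^2)$. Thus, up to $O(\kappa^{4/5}\beta)$, the KMS condition
and $pV=V(1-p)$ give
\[
\rho(cp)=\eps^2\rho(pVX^2V^*)=\tfrac\beta2\rho(X^2(1-p))
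=\rho((k-\tfrac\beta2)(1-p)),
\]
where the last step uses \eqref{X2}. This proves \eqref{mass}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fin}]
Let $\beta_j=2^{-j}\beta_0$ with $\beta_0$ small, and let $t_j,T_j$ be the
corresponding parameters. We construct unitary conjugates $\psi_j$ of $\varphi$
in $M$, unitary conjugates $\omega_j$ of $\omega$ in $N$, and
$k_j\in N_{\rm sa}$, such that $\nu_j=\psi_j|_N$ satisfies
$d(\psi_j,\nu_j)\le\kappa/2$ and the following hold.
\begin{description}
\item[(i)] $\|k_j-\beta_j\|\le\kappa^{3/4}\beta_j$.
\item[(ii)] $\gamma_{T_j}(\omega_j,\nu_j[-k_j])\le t_j^{1/3}$.
\item[(iii)] In case (c), $I_j=\nu_j(p)-\omega(p)-\nu_j(k_jw)$ satisfies
$|I_j|\le\kappa^{3/4}\beta_j$.
\end{description}

\emph{The state $\psi_0$ and the bound on $d$.}
In cases (a) and (b) put $\rho_*=\omega$ and $\psi_*=\omega\circ E$. In case (c)
take a faithful normal state $\phi$ on $P$, let
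$\pi=\omega(p)+\beta_0\omega(w)$, and put
\[
\rho_*=\begin{pmatrix}\pi&0\\0&1-\pi\end{pmatrix}\otimes\phi,\qquad
\psi_*=\begin{pmatrix}\pi&c_0\kappa\\c_0\kappa&1-\pi\end{pmatrix}\otimes\phi,
\]
where the constant $c_0>0$ is so small that $d_{11}(\psi_*,\rho_*)\le\kappa/4$.
By Lemma \ref{local}, there is a conjugate $\psi_0$ of $\varphi$ with
$d_{11}(\psi_0,\psi_*)$ as small as we wish. Then $d(\nu_0,\rho_*)$ is also as
small as we wish. Indeed, $\rho_*^{-1/2}(\psi_0-\psi_*)\rho_*^{-1/2}$ is small in
norm and bounded for $\|\cdot\|_{(21/2)}$, hence small for
$\|\cdot\|_{(19/2)}$, and we apply $E$ and Lemma \ref{elem} (3). We make both
distances less than $\beta_0^2$.

We shall pass from $\psi_j$ to $\psi_{j+1}$ by at most two unitaries $e^S$ with
$\|S\|_{(10)}=O(t_j)$. By Lemma \ref{elem} (1)--(3), with the current
restriction as reference state, each of them moves the state and its
restriction by $O(t_j)$ in the metric $d$. Since $\sum t_j=O(t_0)$, we always
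have
\begin{equation}\label{near}
d(\psi_j,\psi_*)+d(\nu_j,\rho_*)=O(t_0),
\end{equation}
and so $d(\psi_j,\nu_j)\le\kappa/2$.

Assume (i)--(iii) for some $j$. We drop the index from
$\psi,\nu,k,I,\beta,t,T$.

\emph{Step 1, needed only in case (c).}
Let $S_0=e_{12}-e_{21}$. Its norm $\|S_0\|_{(10)}$ is bounded, by \eqref{near}.
We have
\[
(e^{sS_0}\psi e^{-sS_0})(p)=\psi(p)+s\,\psi(e_{12}+e_{21})+O(s^2),\qquad
\psi(e_{12}+e_{21})\ge c_0\kappa .
\]
So there is a real $s=O(|I|/\kappa)$ for which
$\tilde\psi=e^{sS_0}\psi e^{-sS_0}$ satisfies $\tilde\psi(p)=\psi(p)+I$. Write
$\psi=\nu^{1/2}y\nu^{1/2}$. Since $E(S_0)=0$ and $y=1+O(\kappa)$, Lemma
\ref{elem} (4) shows that $\tilde\nu=\tilde\psi|_N$ equals $\nu[h]$ with
$h=O(\kappa|s|)=O(|I|)$. By \eqref{pert}, $\nu(hw)=2I+O(\beta^2)$.

Replace $(\psi,k)$ by $(\tilde\psi,k+h)$. This does not change $\nu[-k]$, so
(ii) is kept. We still have $\|k-\beta\|\le\kappa^{1/2}\beta$, and the new value
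of $I$ is $I+I-2I+O(\beta^2)=O(\beta^2)$.

\emph{Step 2.}
Apply Lemma \ref{push} and put $\psi_{j+1}=e^S\psi e^{-S}$. Thus
$\nu_{j+1}=\rho[-k+k'+a]$.

\emph{Step 3.}
On the center of $N$, the states $\nu_{j+1}$ and $\omega$ differ by $O(\beta)$,
and $\nu_{j+1}(fq)\ge t/C$ for each minimal central projection $q$. By
\eqref{pert} and the intermediate value theorem, there is a central
self-adjoint $z=O(\beta/t)$ in $N$ such that
\[
\chi=\nu_{j+1}[-k'+zf]=\rho[-k+a+zf]
\]
agrees with $\omega$ on the center. The operator $zf$ is negligible, and
$\nu[-k]=\rho[-k+O(t\beta)]$. So (ii), Lemma \ref{negl} and \eqref{tri} give
$\gamma_T(\omega_j,\chi)\le2t^{1/3}$. By \cite{CS} and Lemma \ref{local}, there
is a unitary $v_j\in N$ with
\begin{equation}\label{vj}
\|(v_j-1)\chi^{1/2}\|\le Ct^{1/6},\qquad
v_j\omega_jv_j^*=\chi[k''],\qquad k''=O(\kappa\beta).
\end{equation}
Put $\omega_{j+1}=v_j\omega_jv_j^*$ and
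$k_{j+1}=k'-k''=\beta/2+O(\kappa^{4/5}\beta)$. As $\kappa$ is small, (i) holds for
$j+1$. We have
\[
\omega_{j+1}=\rho[-k+k''+a+zf],\qquad\nu_{j+1}[-k_{j+1}]=\rho[-k+k''+a],
\]
so Lemma \ref{negl} gives (ii), because $T_{j+1}=2T$ and
$C\kappa^{-1}t^{1/2}\le t_{j+1}^{1/3}$. In case (c), \eqref{mass} gives
$I_{j+1}=I+O(\kappa^{4/5}\beta)$, and (iii) follows from Step 1.

To start the induction, choose $\rho$ and $f$ for $\nu_0$ by Lemma \ref{eigen},
with $\lambda=t_0$ and $d(\rho,\nu_0)\le t_0\beta_0$. Carry out Step 3 with
$\chi=\nu_0[-\beta_0+zf]$, using $\eta=4$ in Lemma \ref{local}. This gives
$\omega_0$ and $k_0=\beta_0+O(\kappa\beta_0)$ satisfying (i) and (ii). Condition
(iii) follows from the choice of $\pi$.

\emph{Convergence.}
The product of the unitaries applied to $\varphi$ converges in norm to a
unitary $u_1\in M$. In Step 3, the vectors $\chi^{1/2}$, $\omega_j^{1/2}$ and
$\nu_j^{1/2}$ are within $O(t_j^{1/3})$ of each other, and $\rho_*\le2\nu_j$ by
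\eqref{near}. So \eqref{vj} implies \eqref{conv} for the states $\omega_j$ and
$\xi=\rho_*^{1/2}$. Hence $\omega_j\to u_2\omega u_2^*$ for a unitary $u_2\in N$.
Since $\|\omega_j-\nu_j\|\to0$, we obtain
$u_1\varphi u_1^*|_N=u_2\omega u_2^*$, and $u=u_2^*u_1$ is as required.
\end{proof}

\begin{rem}\label{several}{\rm
Unlike in \cite{KOS}, one cannot treat arbitrarily many states at once. If
$\psi|_N=\omega$, the Pimsner--Popa inequality gives
$\psi\le(\Ind E)\,\omega\circ E$. So at most $\Ind E$ states with mutually
orthogonal supports can have the same restriction to $N$.
}\end{rem}

\section{Subfactors of infinite index}\label{infinite}

Let $N$ be a subfactor of a factor $M$. We say that $N\subset M$ \emph{has
singular extensions} if some singular state on $M$ is normal on $N$.

\begin{thm}\label{inf}
Let $M$ be a factor of type III$_1$ and $N$ a subfactor.
\begin{enumerate}
\item[(1)] If $N\subset M$ has singular extensions, then the conclusion of
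Theorem \ref{main} holds.
\item[(2)] If it has none and $N'\cap M=\bc$, then $N$ is of type III$_1$ and
there is a faithful normal conditional expectation $M\to N$ of finite index.
\end{enumerate}
\end{thm}

\begin{lem}\label{sing}
Let $N\subset M$ be factors.
\begin{enumerate}
\item[(1)] If there are singular extensions, then every $\nu\in N_*^+$ is a norm
limit of restrictions of functionals $\chi_n\in M_*^+$ whose supports tend
strongly to $0$.
\item[(2)] If there are none, then every positive functional on $M$ which is
normal on $N$ is normal. Moreover, if $\mathcal X\subset M_*^+$ and
$\mathcal X|_N$ is relatively weakly compact, then
$\sup_{\chi\in\mathcal X}\chi(f_n)\to0$ for any projections $f_n$ tending
strongly to $0$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The elements of $N_*^+$ having a singular positive extension form a nonzero
convex cone, invariant under $\nu\mapsto a\nu a^*$ for $a\in N$. As $N$ is a
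factor, this cone is dense in $N_*^+$ by the bipolar theorem. So assume that
$\nu$ has such an extension $\chi$. There are projections $f_n\downarrow0$ with
$\chi(1-f_n)=0$ \cite[III.3.8]{T}. For each $n$, $\chi$ is a weak$^*$ limit of
normal positive functionals supported under $f_n$. Their restrictions converge
weakly to $\nu$, and we pass to convex combinations.

(2) The singular part of a positive functional which is normal on $N$ is
itself normal on $N$, hence zero. Thus all weak$^*$ cluster points of
$\mathcal X$ in $M^*$ are normal, and $\mathcal X$ is relatively weakly compact.
Now apply Akemann's criterion \cite[III.5.4]{T}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inf} (1)]
The set
\[
K=\{x\in M:\ \|x\|\le1,\ x\varphi x^*|_N\le\omega\}
\]
is nonempty, $\sigma$-weakly compact and metrizable. The function
$\Phi(x)=\varphi(x^*x+xx^*)$ is lower semicontinuous on it. We show that each
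$x\in K$ is a limit of elements $x_n\in K$ with $\Phi(x_n)\to2$. By Baire's
theorem, $\Phi$ then takes the value $2$, so $K$ contains a unitary $u$. The
inequality $u\varphi u^*|_N\le\omega$ between states is an equality.

Let $x\in K$ and $\zeta=x\varphi^{1/2}$. The positive functionals
$\mu=\varphi-\zeta^*\zeta$ on $M$ and $\nu=\omega-\zeta\zeta^*|_N$ on $N$ have the
same norm. Fix $L\in\mathbb N$, and let $\approx$ denote equality up to a norm
error which can be made arbitrarily small for this $L$. By \cite{CS},
$\mu\approx\sum_{l=1}^L\mu_l$ for positive functionals $\mu_l$ of norm
$\|\mu\|/L$ with orthogonal supports $q_l$. By Lemma \ref{sing} (1) and
\cite{CS}, we can successively choose unitaries $w_l\in M$ such that
$\zeta_l=w_l\mu_l^{1/2}$ satisfies
\[
\nu_l:=\zeta_l\zeta_l^*|_N\approx\nu/L,\quad
\zeta_l^*\zeta\approx0,\quad\zeta_l^*\varphi^{1/2}\approx0,\quad
\zeta_l^*\zeta_m\approx0\quad(m<l).
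\]
For this we take $\zeta_l\zeta_l^*$ close to a functional whose support almost
annihilates $\zeta$, $\varphi^{1/2}$ and the earlier $\zeta_m$. Note that
$\zeta_l\zeta_m^*=0$ for $l\ne m$.

Let $Y_l:L^2(N)\to L^2(M)$ be the left $N$-linear partial isometry determined by
$Y_l\nu_l^{1/2}=\zeta_l$. For $a\in N$,
\[
\langle a\zeta_l,\zeta\rangle=\langle a\nu_l^{1/2},Y_l^*(\zeta q_l)\rangle .
\]
As $\sum\|\zeta q_l\|^2\le1$, we can choose signs with
$\|\sum\pm Y_l^*(\zeta q_l)\|\le1$. Since
$\nu_l^{1/2}\approx L^{-1/2}\nu^{1/2}$, the vector $\zeta'=\zeta+\sum\pm\zeta_l$
satisfies
\[
\|\zeta'\zeta'^*|_N-\omega\|\le3L^{-1/2},\qquad\zeta'^*\zeta'\approx\varphi,\qquad
\varphi^{1/2}\zeta'\approx\varphi^{1/2}x\varphi^{1/2}.
\]
By the polar decomposition, and since $M$ is of type III,
$\zeta'\approx u\varphi^{1/2}$ for a unitary $u$. Letting $L\to\infty$, we get
unitaries $u_n\to x$ $\sigma$-weakly with $\|u_n\varphi u_n^*|_N-\omega\|\to0$.

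Let $\theta_n$ be the positive part of $u_n\varphi u_n^*|_N-\omega$. Sakai's
Radon--Nikodym theorem \cite{S} gives $h_n\in N$ with $0\le h_n\le1$ and
$\omega=h_n(\omega+\theta_n)h_n$. Then $x_n=h_nu_n$ belongs to $K$. Since
$(\omega+\theta_n)(1-h_n^2)=\|\theta_n\|\to0$, we have $h_n\to1$ strongly. Hence
$x_n\to x$ and $\Phi(x_n)\to2$.
\end{proof}

In the next two lemmas, $M$ is of type III$_1$, $N'\cap M=\bc$, and there are
no singular extensions.

\begin{lem}\label{type}
The factor $N$ is of type III$_1$.
\end{lem}

\begin{proof}
Suppose not. If $N$ is of type III, take its discrete decomposition
$N=N_0\rtimes\mathbb Z$ \cite[Chapter XII]{T}, with trace $\Tr$ on $N_0$,
expectation $E_0:N\to N_0$ and implementing unitary $U$. If $N$ is semifinite,
take $N_0=N$ and $U=1$. In both cases $0$ is isolated in the spectrum of
$\log\Delta$ for $\Tr\circ E_0$.

Let $p\in N_0$ be a nonzero projection of finite trace. By Lemma \ref{sing} (2),
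the positive extensions of $\Tr\circ E_0|_{pNp}$ to $pMp$ form a weakly compact
convex subset of the predual. By the Ryll-Nardzewski theorem, one of them is
invariant under the unitaries of $pN_0p$. It defines a conditional expectation
$pMp\to pN_0p$ extending $E_0$. Taking a cluster point as $p\uparrow1$, we get a
conditional expectation $F:M\to N_0$ extending $E_0$. By the Markov--Kakutani
theorem we may assume that $F(UxU^*)=UF(x)U^*$. The map $F$ is normal by Lemma
\ref{sing} (2), and faithful because its support lies in $N'\cap M$. The
modular group of $\Tr\circ F$ fixes $N_0$, and $U^*\sigma_\tau(U)$ is the
cocycle derivative of $\Tr(U\cdot U^*)$ with respect to $\Tr$, which lies in
$N_0$. So this group preserves $N$, and Takesaki's theorem gives a faithful
normal expectation $E:M\to N$.

We now work in $pMp$, with the state $\rho$ proportional to
$\Tr\circ E_0\circ E$. Fix $L$, and then $0<\eps\ll\delta\ll1/L$. By Lemma
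\ref{local}, there is $h$ with $\|h\|\le\eps$ such that $\rho[h]$ is a product
state for a decomposition $pMp=M_L(\bc)\otimes P$, whose first density is
proportional to $\mathrm{diag}(e^{l\delta})_l$. The matrix units satisfy
$\|(D-(l-m)\delta)e_{lm}\rho^{1/2}\|\le2\eps$. For small $\delta$, the gap in the
spectrum of $D$ on $L^2(pNp)$ gives
\[
\|E(e_{lm})\rho^{1/2}\|\le2\eps/\delta,\qquad l\ne m .
\]
So, as $\delta$ and $\eps/\delta$ tend to $0$, the projection
$f=L^{-1}\sum_{l,m}e_{lm}$ satisfies $\|f\rho-\rho f\|\to0$ and
$\|(E(f)-1/L)\rho^{1/2}\|\to0$. For each $L$ we can therefore choose a
projection $f_L$ so that $\chi_L=Lf_L\rho f_L$ satisfies
$\|(\chi_L-\rho)|_N\|\to0$ and $\rho(f_L)\to0$ as $L\to\infty$. But
$\chi_L(f_L)\to1$, which contradicts Lemma \ref{sing} (2).
\end{proof}

In the next proof, the use of the operators $\zeta\mapsto\sum x_i\zeta x_i^*$ to
detect an expectation follows Pisier \cite{P}. Tensoring with a Powers factor
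to compensate modular weights is an idea of Haagerup and Musat \cite{HM}.

\begin{lem}\label{expect}
There is a faithful normal conditional expectation $M\to N$.
\end{lem}

\begin{proof}
Fix a faithful normal state $\psi$ on $M$ and put $\omega=\psi|_N$. Let $Q$ be the
von Neumann algebra generated by the Cuntz isometries $S_1,S_2$ in the
representation of their KMS state $\phi$. It is the Powers factor of type
III$_{1/2}$, and $\alpha_z(S_i)=2^{-z}S_i$. A tilde denotes the tensor product
with $Q$ or $\phi$. On $N$ and $\tilde N$, the symbols $\alpha,\sigma,D$ refer to
$\omega$ and $\tilde\omega$. For a state $\chi$ put
\[
s_\chi(x)=\|\chi^{1/4}x\chi^{1/4}\|^2=\langle x\chi^{1/2}x^*,\chi^{1/2}\rangle .
\]

\emph{Step 1: $\tilde N\subset\tilde M$ has no singular extensions.}
Otherwise, for any $L$ and $\eps$, Lemma \ref{sing} (1) gives $L$ normal states on
$\tilde M$ at mutual distances greater than $2-\eps$, whose restrictions are
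within $\eps$ of $\tilde\omega$. This remains true on $M\otimes M_n(\bc)$ for a
large matrix subalgebra of $Q$. The inclusion
$N\otimes M_n(\bc)\subset M\otimes M_n(\bc)$ is isomorphic to $N\subset M$. By Lemma
\ref{type} and \cite{CS}, we thus get $L$ normal states on $M$ at mutual
distances greater than $2-\eps$, whose restrictions are within $2\eps$ of
$\omega$. Their square roots are almost orthonormal, so for small $\eps$ one of
them has $\langle\chi^{1/2},\psi^{1/2}\rangle\le2L^{-1/2}$. In this way we find
states $\chi_L$ with $\chi_L|_N\to\omega$ and $\|\chi_L-\psi\|\to2$. This
contradicts Lemma \ref{sing} (2).

\emph{Step 2: a family of contractions.}
Choose self-adjoint entire elements $x_1,x_2,\dots$ of $N$ with $\sigma$-weakly
dense span and $\sum\|x_i\|_{(1/4)}^2\le1$. Put $a_i=\alpha_{1/4}(x_i)$. Define a
contraction $a_0\in N$ by
\[
a_0\omega^{1/2}=\Bigl(\omega^{1/2}\bigl(1-\sum_{i\ge1}a_i^*a_i\bigr)
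\omega^{1/2}\Bigr)^{1/2}.
\]
Then $a_0\omega^{1/2}=\omega^{1/2}a_0^*$, so $x_0=\alpha_{-1/4}(a_0)$ exists and is
self-adjoint. Also $\sum_{i\ge0}a_i^*a_i=1$. For $|\RRe z|\le1/4$ define
\[
\Gamma_z\zeta=\sum_{i\ge0}\alpha_z(x_i)\,\zeta\,\alpha_z(x_i),\qquad\zeta\in L^2(M).
\]
We have $\langle\Gamma_{1/4}\zeta,\zeta'\rangle
=\sum\langle a_i\zeta,\zeta'a_i^*\rangle$, and similarly at the other boundary
points of the strip. By the Cauchy--Schwarz inequality and the three lines
theorem, every $\Gamma_z$ is a contraction.

For a word $I=(i_1,\dots,i_n)$ put $x_I=x_{i_1}\cdots x_{i_n}$,
$a_I=\alpha_{1/4}(x_I)$ and $b_I=\alpha_{-1/4}(x_I)$. Summing over words of length
$n$, we have
\begin{equation}\label{markov}
\sum a_I^*a_I=\sum b_Ib_I^*=1,\qquad\sum s_\omega(x_I)=1 .
\end{equation}

\emph{Step 3: a lower bound independent of $n$.}
For $h\in C_c^\infty(\mathbb R)$ and $k\in\mathbb Z$, put $h_k=h(D-k\log2)$. The
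elements $h_kx$ are, up to a constant, the Fourier coefficients of the
periodization of $\tau\mapsto\hat h(\tau)\sigma_\tau(x)$. Parseval's identity and
the Cauchy--Schwarz inequality give
\begin{equation}\label{LP}
\sum_k\Omega(h_kx)\le C_h\int|\hat h(\tau)|\,\Omega(\sigma_\tau(x))\,d\tau
\end{equation}
for each of $\Omega(x)=x^*x$, $xx^*$ and $s_\psi(x)$. Fix a real
$g\in C_c^\infty(\mathbb R)$ with $\sum_kg(s-k\log2)^2=1$. Then
$\sum_{I,k}s_\omega(g_kx_I)=1$.

Let $l$ run over the words of length $|k|$ in $\{1,2\}$. Put
$r_{k,l}=2^{-k/4}S_l$ for $k\ge0$, and $r_{k,l}=2^{k/4}S_l^*$ for $k<0$. Then
\[
\alpha_z(r_{k,l})=2^{-kz}r_{k,l},\quad\sum_lr_{k,l}^*r_{k,l}=2^{k/2},\quad
\sum_lr_{k,l}r_{k,l}^*=2^{-k/2},\quad\sum_ls_\phi(r_{k,l})=1.
\]
With independent random signs, form a finite sum
\[
A=\sum\pm\,g_kx_I\otimes r_{k,l},
\]
taking enough triples $(I,k,l)$ that $\mathbb E\,s_{\tilde\omega}(A)\ge1/2$. The
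frequencies of $A$ lie in the support of $g$. The terms $z_J$ of
$B=\alpha_{-1/2}(A)=\sum\pm z_J$ can be written in two ways,
\[
z_J=2^{-k/4}h'_ka_I\otimes r_{k,l}=2^{k/4}h''_kb_I\otimes r_{k,l},
\]
where $h'(s)=e^{-3s/4}g(s)$ and $h''(s)=e^{-s/4}g(s)$. By \eqref{markov} and
\eqref{LP}, $\sum z_J^*z_J\le C$ and $\sum z_Jz_J^*\le C$. Expanding the fourth
moment into its three pairings gives $\mathbb E\,(BB^*)^2\le3C^2$. The
Paley--Zygmund inequality shows that $s_{\tilde\omega}(A)\ge1/4$ with probability
at least $1/12$. So, with probability at least $1/24$,
\[
\tilde\omega(A^*A)\ge c,\qquad\tilde\omega((BB^*)^2)\le C,
\]
where $c>0$ and $C$ are independent of $n$.

Consider all such $A$, for all $n$. The functionals $\chi=A\tilde\psi A^*$ restrict
on $\tilde N$ to $\tilde\omega^{1/2}BB^*\tilde\omega^{1/2}$. These restrictions lie
in the weakly compact set $\{\tilde\omega^{1/2}\zeta:\|\zeta\|_2\le C\}$. The support
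of $\theta=(\chi-m\tilde\psi)_+$ has $\tilde\psi$-measure at most $\|\chi\|/m$. So by
Step 1 and Lemma \ref{sing} (2), there is a constant $m$ with
$\|\theta\|\le c/4$ for all these $\chi$. From $\chi\le m\tilde\psi+\theta$ we get
\[
A\tilde\psi^{1/2}=m^{1/2}\tilde\psi^{1/2}y_1+\theta^{1/2}y_2
\]
with contractions $y_1,y_2\in\tilde M$. Taking the inner product with
$A\tilde\psi^{1/2}$ gives
\[
c/2\le m^{1/2}|\langle A\tilde\psi^{1/2},\tilde\psi^{1/2}y_1\rangle|
\le m^{1/2}s_{\tilde\psi}(A)^{1/2}.
\]
Hence $\sum_{I,k}s_\psi(g_kx_I)\ge\mathbb E\,s_{\tilde\psi}(A)\ge c^2/(96m)$. By
\eqref{LP},
\begin{equation}\label{lower}
\inf_n\int|\hat g(\tau)|\,
\langle\Gamma_{i\tau}^n\psi^{1/2},\psi^{1/2}\rangle\,d\tau>0 .
\end{equation}

\emph{Step 4: conclusion.}
By \eqref{lower}, the mean ergodic theorem and dominated convergence, some
$\Gamma_{i\tau}$ fixes a positive unit vector $\zeta\in L^2(M)$. By the maximum
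principle, $\langle\Gamma_z\zeta,\zeta\rangle=1$ on the whole strip. Equality in
the Cauchy--Schwarz inequality on the line $\RRe z=1/4$, followed by analytic
continuation, gives
\[
\alpha_{z+1/2}(x_i)\zeta=\zeta\alpha_z(x_i),\qquad z\in\bc,\ i\ge1 .
\]
Hence the support of $\zeta$ commutes with $N$, and $\psi'=\zeta^2$ is faithful.
The last identity now says that
$\Delta_{\psi'}^{1/2}\alpha_z(x_i)\zeta=\alpha_{z+1/2}(x_i)\zeta$. So the entire
function $z\mapsto\Delta_{\psi'}^{-z}\alpha_z(x_i)\zeta$ has period $1/2$. It is
bounded for $0\le\RRe z\le1/2$, hence constant. Thus $\sigma^{\psi'}$ agrees with
$\sigma^\omega$ on $N$, and Takesaki's theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{inf} (2)]
It remains to show that the expectation $E$ of Lemma \ref{expect} has finite
index. Suppose there are nonzero projections $f_n\in M$ with $\|E(f_n)\|\to0$.
Take normal states $\chi_n$ supported under $f_n$. By Lemma \ref{type} and
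\cite{CS}, after conjugating $f_n$ and $\chi_n$ by unitaries of $N$ we may assume
that $\chi_n|_N$ converges in norm. Since $f_n\to0$ strongly, this contradicts
Lemma \ref{sing} (2).

By spectral theory, there is therefore $c>0$ with $\|E(x)\|\ge c\|x\|$ for all
$x\ge0$. Applying this to $(E(x)+\eps)^{-1/2}x(E(x)+\eps)^{-1/2}$ and letting
$\eps\to0$ gives $E(x)\ge cx$. This is the Pimsner--Popa condition for finite
index \cite{PP,K}.
\end{proof}

We can now prove the main theorem and its corollary.

\begin{proof}[Proof of Theorem \ref{main}]
If $N'\cap M=\bc$, the result follows from Theorem \ref{inf} and Theorem
\ref{fin} (a).

Otherwise, we first extend $\omega$ to a faithful normal state on $M$. Put
$\omega_0=\varphi|_N$. Each nonzero $\nu\in N_*^+$ dominates a nonzero functional
$a\omega_0a^*$ with $a\in N$; take for $a$ a small nonzero element which is entire
for $x\mapsto\nu^{i\tau}x\omega_0^{-i\tau}$ on $s(\nu)N$, where $s(\nu)$ is the
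support of $\nu$. By maximality, $\omega=\sum a_i\omega_0a_i^*$. The extension
$\sum a_i\varphi a_i^*$ is faithful, since the range projections of the $a_i$
have supremum $1$.

Now take a projection $p\ne0,1$ in $N'\cap M$. Then
$N\subset pMp+(1-p)M(1-p)$, and Theorem \ref{fin} (c) applies to this larger
algebra.
\end{proof}

\begin{proof}[Proof of Corollary \ref{marg}]
The factor $M=A'$ is of type III$_1$, and $A$ acts standardly. Represent the
given state on $A$ by a cyclic and separating vector $\xi$, and let $\varphi$ be
its vector state on $M$. If $B\ne M$, Theorem \ref{main} gives a unitary $u\in M$
such that $u\xi$ has the required restrictions.

If $B=A'$, a vector with faithful restrictions is cyclic and separating, so
the modular operators of the two restrictions have the same eigenvalues. Each
state has only countably many of these, and every $\lambda\in(0,1)$ occurs for
some state, as in the proof of Lemma \ref{eigen}. So not all pairs occur.
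\end{proof}

\section{Factors of other types}\label{other}

Neither the assumption on the type of $M$ nor the assumption $N\ne M$ can be
removed from Theorem \ref{main}.

\begin{thm}
Let $M\ne\bc$ be a factor. The conclusion of Theorem \ref{main} holds for all
proper von Neumann subalgebras $N$ if and only if $M$ is of type III$_1$. It
never holds for $N=M$.
\end{thm}

\begin{proof}
Suppose it holds for all proper subalgebras. Then $M$ is not a matrix algebra,
as one sees by taking the trace for $\varphi$ and the diagonal for $N$. Given
faithful normal states $\varphi,\omega$ on $M$ and $0<\eps<1$, we can therefore
choose a projection $p\ne1$ with $\omega(1-p)\le\eps$. Apply the hypothesis to
$N=pMp+(1-p)M(1-p)$. We get a conjugate $\psi$ of $\varphi$ with
$p\psi p=p\omega p$, whence $\|\psi-\omega\|\le4\eps^{1/2}$. So unitary orbits are
dense in the normal state space, and this forces $M$ to be of type III$_1$
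\cite{CS,CHS}. The converse is Theorem \ref{main}.

If the conclusion held for $N=M$, then $M$ would again be of type III$_1$, and
all faithful normal states would have the same modular eigenvalues. We saw in
the proof of Corollary \ref{marg} that they do not.
\end{proof}

\end{document}
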